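\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}

\title{Uniformly bounding preperiodic points over almost all quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P35, 11G30, 11R29}
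\keywords{Preperiodic point, Uniform boundedness, Superelliptic curve, Quadratic field}

\begin{document}

\begin{abstract}
  We study the preperiodic points of $z^d+c$ in a quadratic field $K$, where $c$ runs through all of $K$.
  For every $d \ge 3$ with $d \not\equiv 0,2 \pmod 6$, we prove that the uniform boundedness conjecture of Morton and Silverman holds for this family over a set of quadratic fields of density one.
  For $z^4+c$ the optimal bound is four, apart from finitely many rational values of $c$.
  For each of the remaining degrees $d \ge 6$, we obtain a uniform bound over infinitely many imaginary quadratic fields.
  The proofs combine a descent to a single superelliptic curve with the Davenport--Heilbronn theorem.
\end{abstract}

\maketitle

\section{Introduction}

Given an integer $d \ge 2$, a number field $K$, and an element $c \in K$, one can iterate the polynomial
\begin{equation}\label{eqn:f}
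  f_c(z) = z^d + c
\end{equation}
on $K$. Write $\Per(f_c,K)$ for the set of periodic points in $K$, and $\PrePer(f_c,K)$ for the set of points in $K$ with finite orbit. We do not count the point at infinity. By Northcott~\cite{Northcott50}, $f_c$ has only finitely many preperiodic points of any given degree. For this family, the conjecture of Morton and Silverman~\cite{MortonSilverman94} asserts that
\begin{equation}\label{eqn:MS}
  \# \PrePer(f_c,K) \le B
\end{equation}
for a constant $B$ that depends only on $d$ and $[K:\Q]$.

For a fixed field $K$ much is now known. Looper~\cite{Looper21} obtained a bound independent of $c$ from the $abc$-conjecture and its generalizations. Recently Zhang~\cite{Zhang26} proved such a bound unconditionally for $d \ge 4$, and for $d=3$ if $\sqrt{-3} \notin K$. His method sends pairs of periodic points to rational points on twisted Fermat curves. The twists and their Mordell--Weil groups change with $K$, and the resulting bound is not uniform in the degree.

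Bounds that depend on $K$ only through its degree have required a restriction on the points or on $c$. Doyle and Poonen~\cite{DoylePoonen20} obtained one for the points of bounded eventual period. Rajagopal and Zhang~\cite{RajagopalZhang25} obtained one for the periodic points when $c$ is integral at some prime dividing $d$. For even $d$ and unrestricted $c$, we know of no earlier result giving a single bound over infinitely many quadratic fields.

We take up the first case in which the field varies, namely $[K:\Q]=2$, and order quadratic fields by the absolute value of their discriminant. Our main result is Theorem~\ref{thm:main} in Section~\ref{sec:explicit}. It says that \emph{for every $d \ge 3$ with $d \not\equiv 0,2 \pmod 6$, there are a constant $B$ and a set of quadratic fields of density one such that~\eqref{eqn:MS} holds for all $K$ in this set and all $c \in K$}. Apart from finitely many $c \in \Q$, which do not depend on $K$, we can take $B=4$ for $d=4$ and $B=\gcd(2,d)$ for $d \ge 6$, and these values are optimal. For every even $d \ge 6$, Theorem~\ref{thm:imaginary} gives the same conclusion over infinitely many imaginary quadratic fields. The results are unconditional and are collected in Table~\ref{tab:results}. They fall short of the full conjecture for quadratic fields, since a set of fields is excluded, and they say nothing about $d=2$.

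The even degrees need most of the work. We start from the congruences for valuations found in~\cite{Zhang26}, which we reprove in the form we need. They place the quotient of two periodic points on a twist of a superelliptic curve over $\Q$, where the twist comes from the units and the class group of $K$. For two points that are close at all small primes, the twist is locally trivial at these primes. If $3 \mid d-1$, a twist that is nevertheless non-trivial gives a cubic field in which no small prime is inert, and such fields are rare. For most $K$ we are therefore left with quadratic points on one fixed curve. If $d=4$ this curve has genus one, and we treat that case separately in Section~\ref{sec:d4}.

\section{Associating a superelliptic curve}
\label{sec:curve}

Let $d \ge 3$ and put
\begin{equation*}
  G(X,Y) = \frac{X^d-Y^d}{X-Y} \in \Z[X,Y], \qquad h(t) = G(t,1) = t^{d-1} + \dots + t + 1.
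\end{equation*}
Then $h(1)=d$ and
\begin{equation}\label{eqn:difference}
  f_c(x) - f_c(y) = (x-y) \, G(x,y).
\end{equation}
Note that $f_c$ permutes its periodic points, so distinct periodic points $x,y$ satisfy $x^d \ne y^d$. The following facts are contained in~\cite[Section~2]{Zhang26}, where the first part is deduced from an identity of Benedetto~\cite{Benedetto01}.

\begin{proposition}
  \label{thm:valuations}
  Let $K$ be a number field, $c \in K$, and $\p$ a finite prime of $K$. Let $x,y \in \Per(f_c,K)$ be distinct, and write $x_i = f_c^i(x)$ and $y_i = f_c^i(y)$.
  \begin{enumerate}[\upshape (i)]
  \item If $\ord_\p c \ge 0$, then $x$ and $y$ are integral at $\p$ and $\ord_\p G(x,y)=0$. In particular, at most one periodic point is not a unit at $\p$.
  \item If $\ord_\p c < 0$, then $d \ord_\p x = d \ord_\p y = \ord_\p c$.
  \item If $\ord_\p c < 0$ and $\p \nmid d$, then $d-1$ divides $\ord_\p G(x,y)$. Moreover, $x_i/y_i \not\equiv 1 \pmod \p$ for some $i \ge 0$.
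  \end{enumerate}
\end{proposition}
\begin{proof}
  If $d \ord_\p u < \min\{0,\ord_\p c\}$, then the valuations along the orbit of $u$ are strictly decreasing, so $u$ is not periodic.

  In case (i) all periodic points are therefore integral. Let $N$ be a common multiple of the periods of $x$ and $y$. By~\eqref{eqn:difference} we have $\prod_{i=0}^{N-1} G(x_i,y_i)=1$, so each factor is a unit. As $G$ is homogeneous of positive degree, $x$ and $y$ cannot both lie in $\p$.

  In case (ii), the inequality $d \ord_\p x > \ord_\p c$ would give $\ord_\p x_1 = \ord_\p c$. This is excluded by the first observation with $u=x_1$. The opposite inequality is excluded by taking $u=x$.

  For (iii), put $s = -\ord_\p x > 0$ and $m_i = \ord_\p(x_i-y_i)+s \ge 0$. If $m_i>0$, then $x_i/y_i \equiv 1 \pmod \p$, so $h(x_i/y_i) \equiv d$ is a unit. Since $G(x_i,y_i) = y_i^{d-1} h(x_i/y_i)$, we then have $m_{i+1} = m_i - (d-1)s$. Hence some $m_i$ is zero, and $d-1$ divides $m_0$. The same argument applies to $m_1$, and $\ord_\p G(x,y) = m_1 - m_0$.
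\end{proof}

For the rest of this section, let $d \ge 4$ be even and let $l$ be a prime dividing $d-1$, so that $l$ is odd. We associate to the family~\eqref{eqn:f} the curve
\begin{equation}\label{eqn:C}
  C : d \, w^l = h(t)
\end{equation}
over $\Q$. The function $t$ has degree $l$ on $C$ and is branched exactly over the $d-1$ roots of $h$, so $C$ has genus $(l-1)(d-3)/2$. For a quadratic field $K$, the relevant twists of $C$ are indexed by
\begin{equation*}
  V(K) = \left\{ [a] \in K^*/(K^*)^l : l \mid \ord_\p a \text{ for all finite primes } \p \right\}.
\end{equation*}
This group fits in the usual exact sequence
\begin{equation}\label{eqn:V}
  1 \to \mathcal{O}_K^*/(\mathcal{O}_K^*)^l \to V(K) \to \Cl(K)[l] \to 1.
\end{equation}
For $T \ge d$, let $V_T(K)$ be the subgroup of classes in $V(K)$ that become $l$-th powers in $K_\p$ for every prime $\p$ above a prime number $p \le T$.

\begin{proposition}
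  \label{thm:untwist}
  There is a constant $M=M(d,T)$ with the following property. Let $K$ be a quadratic field with $V_T(K)=1$ and let $c \in K$. Then $\Per(f_c,K)$ can be partitioned into at most $M$ subsets such that, for any distinct $x,y$ in the same subset, we have $y \ne 0$ and $x/y$ is the $t$-coordinate of a point in $C(K)$.
\end{proposition}
\begin{proof}
  Let $S$ be the set of primes of $K$ above prime numbers $p \le T$. It has at most $2T$ elements and contains all primes dividing $d$. Call a periodic point special if it is zero, or if it is not a unit at some $\p \in S$ with $\ord_\p c \ge 0$. By Proposition~\ref{thm:valuations}(i) there are at most $2T+1$ special points, and we put each in a subset of its own.

  By Proposition~\ref{thm:valuations}(ii), the quotient of two non-special periodic points is a unit at every $\p \in S$. Put two such points $x,y$ in the same subset if
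  \begin{equation*}
    x/y \equiv 1 \pmod{d p^3 \mathcal{O}_\p} \quad \text{for all } \p \in S,
  \end{equation*}
  where $p$ is the prime number below $\p$ and $\mathcal{O}_\p$ is the valuation ring of $K_\p$. The number of subsets is then bounded in terms of $d$ and $T$.

  Let $x \ne y$ lie in the same subset, and put
  \begin{equation*}
    a = \frac{h(x/y)}{d} = \frac{G(x,y)}{d \, y^{d-1}} \in K^*.
  \end{equation*}
  For $\p \in S$ we have $a \equiv 1 \pmod{p^3 \mathcal{O}_\p}$, so $a$ is the $l$-th power of a unit in $K_\p$ by Hensel's lemma. For $\p \notin S$, parts (i) and (iii) of Proposition~\ref{thm:valuations} show that $d-1$ divides $\ord_\p a$. Therefore $[a] \in V_T(K)$, and $a$ is an $l$-th power in $K$.
\end{proof}

\subsection{Curves with finitely many quadratic points}
We will need to know, for $C$ and for several other curves, that there are only finitely many points of degree at most two. The genus of a curve will always mean that of its smooth projective model. The following criteria are standard.

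\begin{proposition}
  \label{thm:criterion}
  Let $X$ be a geometrically irreducible curve over $\Q$ of genus $g$. Then $X$ has only finitely many points of degree at most two in each of the following cases.
  \begin{enumerate}[\upshape (a)]
  \item The function field of $X$ is generated by non-constant functions of degree less than $g-1$.
  \item There is a function on $X$ of degree $\delta$ with $2 < \delta < g-1$ whose geometric monodromy group is primitive. The latter holds for instance if $\delta$ is prime.
  \item The curve $X$ is birational to a smooth plane curve of degree $m \ge 5$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In each case $g \ge 2$. By Harris and Silverman~\cite{HarrisSilverman91}, such a curve with infinitely many points of degree at most two admits, over $\overline{\Q}$, a map $\pi$ of degree two to a curve of genus at most one. If a function of degree $\delta$ does not factor through $\pi$, then the Castelnuovo--Severi inequality~\cite[III.10.3]{Stichtenoth93} gives $g \le \delta+1$. So all functions of degree less than $g-1$ factor through $\pi$, which is impossible in cases (a) and (b).

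  In case (c), the involution attached to $\pi$ has at least $2g-2=m(m-3)$ fixed points. It is induced by a linear involution of $\Proj^2$, whose fixed locus is a line and a point. Hence $m(m-3) \le m+1$, contradicting $m \ge 5$.
\end{proof}

\begin{corollary}
  \label{thm:evenbound}
  Let $d \ge 6$ be even. For all quadratic fields $K$ with $V_T(K)=1$ and all $c \in K$, the number $\#\Per(f_c,K)$ is bounded in terms of $d$ and $T$ only.
\end{corollary}
\begin{proof}
  If $d=6$, then $l=5$ and $C$ is a smooth plane quintic. If $d \ge 8$, then the genus of $C$ is at least $5(l-1)/2 > l+1$, so Proposition~\ref{thm:criterion}(b) applies to $t$. In both cases $C$ has only a finite number $n$ of points of degree at most two. Fixing $y$ and varying $x$, we see that each subset in Proposition~\ref{thm:untwist} has at most $n+1$ elements.
\end{proof}

\section{Density results}
\label{sec:density}

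Write $\Delta_F$ for the discriminant of a number field $F$. The number of quadratic fields $K$ with $|\Delta_K| \le X$ is asymptotic to $X/\zeta(2)$. A prime $p$ ramifies in a proportion $1/(p+1)$ of these fields and splits in a proportion $p/(2p+2)$, and such conditions at finitely many distinct primes are independent. We also use the following results of Davenport and Heilbronn~\cite{DavenportHeilbronn71}; see also~\cite{BhargavaShankarTsimerman13}.

\begin{theorem}
  \label{thm:DH}
  As $X \to \infty$, the following hold.
  \begin{enumerate}[\upshape (i)]
  \item For fixed $T$, the number of isomorphism classes of cubic fields $F$ with $|\Delta_F| \le X$ in which no prime $p \le T$ is inert is asymptotic to
    \begin{equation*}
      \frac{X}{3\zeta(3)} \prod_{p \le T} \left( 1 - \frac{p^2}{3(p^2+p+1)} \right).
    \end{equation*}
  \item The sum of $\#\Cl(K)[3]$ over the quadratic fields $K$ with $|\Delta_K| \le X$ is $O(X)$.
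  \end{enumerate}
\end{theorem}

\begin{proposition}
  \label{thm:VT}
  Let $l=3$. The upper density of the set of quadratic fields $K$ with $V_T(K) \ne 1$ tends to zero as $T \to \infty$.
\end{proposition}
\begin{proof}
  Let $a \in K^*$ represent a non-trivial class in $V_T(K)$, and let $\bar{a}$ be its conjugate. All valuations of $a\bar{a} \in \Q^*$ are divisible by $3$, so $a\bar{a}=m^3$ with $m \in \Q^*$. By Cardano's formula, the roots of
  \begin{equation*}
    q(z) = z^3 - 3mz - (a+\bar{a}) \in \Q[z]
  \end{equation*}
  are the numbers $\theta+m/\theta$ with $\theta^3=a$. If one of them were rational, then $\theta$ would have degree at most two over $K$, and $a$ would be a cube in $K$. So $q$ defines a cubic field $F$. The discriminant of $q$ is $-27(a-\bar{a})^2$, hence $K=\Q(\sqrt{-3\Delta_F})$. In particular, $F$ determines $K$.

  The field $F$ embeds in $K(\theta)$, which is unramified over $K$ at the finite primes not dividing $3$, because $[a] \in V(K)$. For $p \ge 5$, the ramification indices of $p$ in $F$ therefore divide its ramification index in $K$, which gives $\ord_p \Delta_F \le \ord_p \Delta_K$. Every cubic field has $\ord_2 \Delta_F \le 3$ and $\ord_3 \Delta_F \le 5$, so $|\Delta_F| \le 2^3 3^5 |\Delta_K|$.

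  Finally, let $p \le T$ and $\p \mid p$. As $a$ is a cube in $K_\p$, the polynomial $q$ has a root in $K_\p$, and so it is reducible over $\Q_p$. Thus $p$ is not inert in $F$. The result follows from Theorem~\ref{thm:DH}(i), since the product there tends to zero as $T \to \infty$.
\end{proof}

For fixed $d$ and $N_0 \ge 1$, let $\mathcal{K}(N_0)$ be the set of quadratic fields $K$ such that no $f_c$ with $c \in K$ has a cycle in $K$ of length greater than $N_0$.

\begin{corollary}
  \label{thm:tight}
  Let $d \ge 3$ with $d \not\equiv 0,2 \pmod 6$ and $d \ne 4$. Then the lower density of $\mathcal{K}(N_0)$ tends to one as $N_0 \to \infty$.
\end{corollary}
\begin{proof}
  If $d$ is even, then $3 \mid d-1$, and we combine Corollary~\ref{thm:evenbound} with Proposition~\ref{thm:VT}.

  If $d$ is odd, we use the local argument that is applied to $d=3$ in~\cite{Zhang26}. Suppose that a prime $p \equiv 2 \pmod d$ splits in $K$, and let $\p \mid p$. Then $p \nmid d$ and $\gcd(p-1,d)=1$. If $\ord_\p c<0$, then every periodic point $x$ satisfies $-x^d/c = 1 - f_c(x)/c \equiv 1 \pmod \p$. The quotient of any two periodic points thus reduces to a $d$-th root of unity in $\F_p$, that is, to $1$. By Proposition~\ref{thm:valuations}(iii) there is at most one periodic point. If $\ord_\p c \ge 0$, then every cycle in $K$ lies in $\Z_p$. By Pezda~\cite{Pezda94}, the length of a cycle in $\Z_p$ of a polynomial over $\Z_p$ is bounded in terms of $p$. It remains to note that the density of the fields in which some prime $p \le T$ with $p \equiv 2 \pmod d$ splits tends to one as $T \to \infty$.
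\end{proof}

\section{The case $d=4$}
\label{sec:d4}

Throughout this section $d=4$ and $l=3$. The curve~\eqref{eqn:C} is now the smooth plane cubic
\begin{equation*}
  E : 4w^3 = (t+1)(t^2+1),
\end{equation*}
which we view as an elliptic curve over $\Q$ with origin $(t,w)=(-1,0)$. It has infinitely many quadratic points, so Corollary~\ref{thm:evenbound} needs a replacement. We first control the rank of $E(K)$.

\begin{proposition}
  \label{thm:rank}
  The upper density of the set of quadratic fields $K$ with $\rank E(K) > r$ tends to zero as $r \to \infty$.
\end{proposition}
\begin{proof}
  Let $L=K(i,\omega)$, with $\omega$ a primitive cube root of unity. Let $S$ be the set of places of $L$ above $2$, $3$, and $\infty$, and let $G_S$ be the Galois group of the maximal extension of $L$ unramified outside $S$. Write $[\omega]$ for the automorphism $w \mapsto \omega w$ of $E$. The kernel of $1-[\omega]$ consists of the three points with $w=0$, which are defined over $L$, and $1-[\omega]$ maps $E[3]$ onto this kernel. Over $L$, the Galois module $E[3]$ is therefore an extension of $\mu_3$ by $\mu_3$. As $E$ has good reduction outside $S$, the group $E(L)/3E(L)$ injects into $H^1(G_S,E[3])$. By Kummer theory we obtain
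  \begin{equation*}
    \rank E(K) \le 2 \dim_{\F_3} H^1(G_S,\mu_3) \le 2 \left( \#S + \dim_{\F_3} \Cl(L)[3] \right).
  \end{equation*}

  Here $\#S \le 24$. Since $L$ is multiquadratic, $\Cl(L)[3]$ is the direct sum of the groups $\Cl(k)[3]$ over the quadratic subfields $k$ of $L$. The three quadratic subfields of $\Q(i,\omega)$ have class number one. The others are of the form $\Q(\sqrt{u\Delta_K})$ with $u \in \{\pm 1, \pm 3\}$. For each $u$, this field determines $K$, and its discriminant is at most $12|\Delta_K|$ in absolute value. Now apply Theorem~\ref{thm:DH}(ii) and Markov's inequality for each $u$.
\end{proof}

Next we use the uniform Mordell--Lang theorem of Gao, Ge, and K\"uhne~\cite[Theorem~1.1]{GaoGeKuhne21}. It implies that an irreducible curve $Z \subset E \times E$ over $\overline{\Q}$ that is not a translate of an elliptic curve meets a subgroup of rank $\rho$ in at most $\kappa^{1+\rho}$ points. Here $\kappa$ depends only on the degree of $Z$ with respect to a fixed polarization. The idea of using the curves $Z_\lambda$ below is due to Zhang~\cite{Zhang26}, who applies it over a fixed field.

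\begin{proposition}
  \label{thm:tight4}
  For $d=4$, the lower density of $\mathcal{K}(N_0)$ tends to one as $N_0 \to \infty$.
\end{proposition}
\begin{proof}
  By Propositions~\ref{thm:VT} and~\ref{thm:rank}, it suffices to bound $\#\Per(f_c,K)$ in terms of $T$ and $r$ when $V_T(K)=1$ and $\rank E(K) \le r$. Take a subset from Proposition~\ref{thm:untwist} that contains two distinct points $y,y'$. Put $\lambda=y'/y$, so that $\lambda \ne 0$ and $\lambda^4 \ne 1$, and consider
  \begin{equation*}
    Z_\lambda = \{ (P,P') \in E \times E : t(P) = \lambda \, t(P') \}.
  \end{equation*}
  Every other point $x$ of the subset gives a point of $Z_\lambda(K)$ with $t(P)=x/y$ and $t(P')=x/y'$.

  The divisors $Z_\lambda$ lie in one linear system, so the number of their components and the degrees of these components are bounded independently of $\lambda$. Let $Z$ be the normalization of a component. Both projections $Z \to E$ are surjective, so $Z$ has a point with $t(P')=-1$. At this point the ramification index of the function $t(P)=\lambda \, t(P')$ is divisible by $3$. However, $t(P)=-\lambda$ is not one of the branch values $-1,\pm i$ of $t$. The first projection $Z \to E$ is therefore ramified, and $Z$ has genus at least two. Applying the theorem above to $E(K) \times E(K)$ bounds $\#Z_\lambda(K)$, and hence the size of the subset, in terms of $r$.
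\end{proof}

To get an explicit bound, we have to study the points of eventual period one or two. For $d=2$, quadratic points on curves of this kind were studied by Doyle and Krumm~\cite{DoyleKrumm23}.

\begin{proposition}
  \label{thm:small4}
  There are only finitely many $c$ for which some field $K \ni c$ with $[K:\Q] \le 2$ contains one of the following configurations for $f_c$:
  \begin{enumerate}[\upshape (i)]
  \item a fixed point and a cycle of length two;
  \item two distinct cycles of length two;
  \item a point $x$ of exact period two and a point $y$ with $f_c(y)=-x$;
  \item distinct fixed points $\alpha,\beta$ and a point $y$ with $f_c(y)=-\alpha$;
  \item a fixed point $\alpha$ and a point $z$ with $f_c^2(z)=-\alpha$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  In each case we find a point, from which $c$ can be recovered, on a curve to which Proposition~\ref{thm:criterion} applies.

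  A fixed point $\alpha$ satisfies $4c=\phi(\alpha)$, where $\phi(\alpha)=4\alpha-4\alpha^4$. A cycle $\{x,x'\}$ of length two satisfies $G(x,x')=(x+x')(x^2+x'^2)=-1$. With $s=x+x'$ this gives $x^2+x'^2=-1/s$, so $s$ determines the cycle. From $2c=s-x^4-x'^4$ we get
  \begin{equation*}
    4c = \psi(s), \qquad \text{where } \psi(s) = s^4+4s-s^{-2}.
  \end{equation*}
  The critical points of $\phi$ are given by $4\alpha^3=1$, and its finite critical values are the three cube roots of $27/4$. Away from its poles, the degree six function $\psi$ has the critical points given by $2s^6+2s^3+1=0$. Its finite critical values are the six cube roots of the two numbers $27(-11 \pm 2i)/4$. So both functions are simply branched over the affine line, and their finite branch loci are disjoint. Their monodromy groups are transitive and generated by transpositions, hence equal to $S_4$ and $S_6$ respectively.

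  In case (i) we consider the curve $\phi(\alpha)=\psi(s)$. The intersection of $\C(s)$ with the Galois closure of $\C(\alpha)/\C(c)$ is unramified over the affine $c$-line, so it equals $\C(c)$. The curve is therefore geometrically irreducible, and $s$ is a function of degree $4$ on it with monodromy group $S_4$. This function is branched over the $18$ points that $\psi$ maps to finite critical values of $\phi$. Hence $2g-2 \ge -8+18$, so $g \ge 6$ and Proposition~\ref{thm:criterion}(b) applies.

  In case (ii) we consider the curve $(\psi(s)-\psi(s'))/(s-s')=0$, which is geometrically irreducible because $S_6$ is doubly transitive. The function $s$ has degree $5$. It is branched over the $24$ non-critical points that $\psi$ maps to its own finite critical values. Hence $2g-2 \ge -10+24$, so $g \ge 8$ and Proposition~\ref{thm:criterion}(b) applies again.

  The other three cases lead to the curves
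  \begin{equation*}
    \begin{array}{lll}
      \text{(iii)} & G(x,x')=-1, & y^4 = x^4-x-x', \\
      \text{(iv)} & G(\alpha,\beta)=1, & y^4 = \alpha^4-2\alpha, \\
      \text{(v)} & y^4=\alpha^4-2\alpha, & z^4 = \alpha^4-\alpha+y.
    \end{array}
  \end{equation*}
  In each row, the first equation defines a smooth plane curve of degree $m=3$, $3$, or $4$, on which both coordinates have simple poles at the $m$ points at infinity. The right hand side of the second equation is a function of degree $4m$ on this curve. We claim that it has $4m$ distinct zeros.

  In case (iii), substituting $x'=x^4-x$ and $u=x^3$ gives $u^4-2u^3+2u^2+1=0$. The derivative of this polynomial is $2u(2u^2-3u+2)$, whose non-zero roots are not algebraic integers. So there are four distinct non-zero values of $u$, and $12$ values of $x$. In case (iv), a zero has $\alpha=0$ or $\alpha^3=2$, so $c=0$ or $c^3=-2$. Then $4c$ is not a critical value of $\phi$, and each of the four values of $\alpha$ gives three values of $\beta$. In case (v), substituting $y=\alpha-\alpha^4$ and $u=\alpha^3$ gives
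  \begin{equation*}
    \alpha \left( u^5-4u^4+6u^3-4u^2+2 \right) = 0.
  \end{equation*}
  The second factor is an Eisenstein polynomial in $u$, so there are $16$ values of $\alpha$. This proves the claim.

  Each of the three curves is thus a cover of degree $4$ of a curve of positive genus, totally ramified at $4m$ points. It is geometrically irreducible, and $2g-2 \ge 12m$. All three coordinates have degree $4m<g-1$ on it, so Proposition~\ref{thm:criterion}(a) applies.
\end{proof}

The configuration of three fixed points behaves differently, because the corresponding curve is bielliptic.

\begin{proposition}
  \label{thm:threefixed}
  No $f_c$ with $c \in \Q$ has three fixed points in $\Q$. The quadratic fields $K$ such that some $f_c$ with $c \in K$ has three fixed points in $K$ form a set of density zero.
\end{proposition}
\begin{proof}
  If three roots of $z^4-z+c$ lie in a field, then so does the fourth. Writing $e_j$ for the elementary symmetric polynomials in $x_1,\dots,x_4$, we get a point with $w=1$ on the projective curve
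  \begin{equation*}
    X : e_1=e_2=0, \quad e_3=w^3.
  \end{equation*}
  These equations imply $\sum x_j^2=0$, so $X$ has no real points. This proves the first statement.

  The curve $X$ is a cyclic triple cover of the smooth conic $Q : e_1=e_2=0$. It is branched at the six points of $Q$ with $e_3=0$, which are the permutations of $(1:i:-1:-i)$. So $X$ is a smooth curve of genus $4$, canonically embedded in the hyperplane $e_1=0$, and the unique quadric containing it is the cone over $Q$. Let $\tau$ be the automorphism $w \mapsto \omega w$. Every automorphism of $X$ preserves the cone, so $\Aut(X)$ acts on $Q$, with kernel $\langle \tau \rangle$. The image contains $S_4$, which is a maximal finite subgroup of $\PGL_2(\C)$. Hence $\Aut(X)=S_4 \times \langle \tau \rangle$.

  As $X$ is not hyperelliptic, its symmetric square $X^{(2)}$ embeds in its Jacobian, which it generates. By Faltings' theorem on subvarieties of abelian varieties~\cite{Faltings94}, all but finitely many rational points of $X^{(2)}$ lie on finitely many translates of elliptic curves contained in $X^{(2)}$. Let $A$ be such a translate. Its tangent direction is a point $o$ in the canonical space of $X$. The projectivized tangent plane of $X^{(2)}$ at $P+P'$ is the line through $P$ and $P'$, so this line contains $o$ whenever $P+P' \in A$.

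  If $o$ were the vertex of the cone, then $P'=\tau^{\pm 1}P$ for general $P+P' \in A$, and $A$ would be birational to $X$. So $o$ is not the vertex. For general $P \in X$, the line through $o$ and $P$ then meets the cone in at most two points, so $P$ determines $P'$. It follows that $A=\{P+\iota P : P \in X\}$ for an involution $\iota \in S_4$ whose quotient has genus one. Such an involution has six fixed points. A double transposition fixes no point with $w \ne 0$, since $z^4-z+c$ is not a square, and it fixes at most two points with $w=0$. Thus $\iota$ is a transposition.

  Apart from finitely many $K$, the non-trivial automorphism of $K$ therefore acts on $x_1,\dots,x_4$ as a transposition. Then one root $\alpha$ is rational, so $c=\alpha-\alpha^4$ is rational, and $K$ is generated by a square root of the discriminant $256c^3-27$. Let $p \ge 5$ ramify in $K$, so that $\ord_p(256c^3-27)$ is odd. If $\ord_p c$ were negative, it would be divisible by $4$, which is impossible. Hence $256c^3 \equiv 27 \pmod p$, and $2$ is a cube modulo $p$. The primes modulo which $2$ is not a cube have density $1/3$, so the product of $p/(p+1)$ over them diverges to zero. The quadratic fields unramified at all these primes thus have density zero.
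\end{proof}

\section{Explicit bounds}
\label{sec:explicit}

So far our bound on the cycle lengths grows as the set of excluded fields shrinks. We now remove this dependence, by showing that each fixed long cycle length occurs for only finitely many $c$.

\subsection{Long cycles}
For $N \ge 1$, the dynatomic curve $Y_1(N)$ is the curve in the $(z,c)$-plane defined by $\prod_{k \mid N} (f_c^k(z)-z)^{\mu(N/k)}=0$. It contains all pairs $(z,c)$ such that $z$ has exact period $N$ under $f_c$. It is geometrically irreducible, the function $c$ has degree $\nu(N)=\sum_{k \mid N} \mu(N/k) d^k$ on it, and its genus is
\begin{equation}\label{eqn:genus}
  g = 1 + \frac{N(d-1)-d-1}{2d} \, \nu(N) - \frac{d-1}{2d} \sum_{k \mid N,\, k<N} \varphi(N/k) \, k \, \nu(k),
\end{equation}
where $\varphi$ is Euler's function; see~\cite{Morton96} and~\cite{Gao16}.

\begin{proposition}
  \label{thm:long}
  If $d \ge 4$ and $N \ge 3$, then $Y_1(N)$ has only finitely many points of degree at most two.
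\end{proposition}
\begin{proof}
  The functions $z$ and $f_c(z)$ generate the function field. The argument for Proposition~\ref{thm:valuations}(i) and (ii), applied to the valuations of this field, shows that the pole divisor of $c$ is $d$ times the pole divisor of either function. So both have degree $\nu(N)/d$. By Proposition~\ref{thm:criterion}(a) and~\eqref{eqn:genus}, it suffices to show that
  \begin{equation*}
    \left( 1 - \frac{d+3}{N(d-1)} \right) \nu(N) > \sum_{k \mid N,\, k<N} \frac{\varphi(N/k) \, k}{N} \, \nu(k).
  \end{equation*}
  The right hand side is at most $d^N-\nu(N) \le \sum_{k \le N/2} d^k \le \frac{4}{3} d^{N/2}$. Since $d^{N/2} \ge 8$, this also gives $\nu(N) \ge \frac{5}{6} d^N$. The first factor on the left is at least $\frac{2}{9}$, so the left hand side is at least $\frac{5}{27} d^N \ge \frac{40}{27} d^{N/2}$.
\end{proof}

\subsection{Almost all quadratic fields}
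Define
\begin{equation*}
  b(4)=4, \qquad b(d)=\gcd(2,d) \text{ for } d \ge 6.
\end{equation*}
For $d \in \{3,5\}$ we use two results of Doyle and Poonen~\cite[Theorems~1.1 and~1.8]{DoylePoonen20}. The first says that the geometric gonality of $Y_1(N)$ tends to infinity with $N$. By~\cite{HarrisSilverman91} there is thus an $N_1$ such that $Y_1(N)$ has finitely many points of degree at most two for all $N>N_1$. The second bounds the number of points in $\PrePer(f_c,K)$ of eventual period at most $N_1$, uniformly for $[K:\Q] \le 2$ and $c \in K$. We let $b(d)$ be such a bound.

For every $d \ge 3$, put
\begin{equation*}
  \Sigma_d = \{ c \in \Q : \#\PrePer(f_c,\Q) > b(d) \}.
\end{equation*}
We call a quadratic field $K$ \emph{$d$-regular} if
\begin{equation*}
  \begin{array}{ll}
    \#\PrePer(f_c,K) \le b(d) & \text{for all } c \in K \setminus \Sigma_d, \text{ and} \\
    \PrePer(f_c,K) = \PrePer(f_c,\Q) & \text{for all } c \in \Sigma_d.
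  \end{array}
\end{equation*}

\begin{proposition}
  \label{thm:regular}
  Let $d \ge 3$ and suppose that $\mathcal{K}(N_0)$ is not empty. Then $\Sigma_d$ is finite. The fields in $\mathcal{K}(N_0)$ that are not $d$-regular form a finite set if $d \ne 4$, and a set of density zero if $d=4$.
\end{proposition}
\begin{proof}
  Let $K$ be $\Q$ or a field in $\mathcal{K}(N_0)$, so that all cycles in $K$ have length at most $N_0$. We discard $\Q(i)$ and $\Q(\sqrt{-3})$, and if $d=4$ we also discard the quadratic fields in Proposition~\ref{thm:threefixed}. Two elements of $K$ with the same image under $f_c$ then agree up to sign, and they are equal if $d$ is odd. In particular, the last non-periodic point in the orbit of a non-periodic point of $\PrePer(f_c,K)$ is of the form $-x$ with $x$ periodic. We claim that there is a finite set $\Sigma' \subset \overline{\Q}$, independent of $K$, such that $\#\PrePer(f_c,K) \le b(d)$ for all $c \in K \setminus \Sigma'$.

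  For $d \in \{3,5\}$, we take for $\Sigma'$ the set of $c$-coordinates of the points of degree at most two on the curves $Y_1(N)$ with $N_1 < N \le N_0$. For the other values of $d$, Proposition~\ref{thm:long} similarly allows us to assume that all cycles in $K$ have length at most two.

  Let $d=4$, and exclude also the finitely many $c$ in Proposition~\ref{thm:small4}. By parts (i) and (ii) of that proposition and by Proposition~\ref{thm:threefixed}, there are at most two periodic points in $K$. If there are two, then parts (iii) and (iv) show that all other preperiodic points are negatives of these. If there is only one, say $\alpha$, then part (v) shows that the preperiodic points are $\pm\alpha$ and at most two preimages of $-\alpha$. In each case there are at most four.

  Let $d \ge 6$. Two distinct fixed points, or a cycle of length two, give a point on $G(X,Y)=1$ or on $G(X,Y)=-1$. These are smooth plane curves of degree $d-1 \ge 5$. A fixed point $\alpha$ and a point $y$ with $f_c(y)=-\alpha$ give a point on the smooth plane curve $y^d=\alpha^d-2\alpha$. By Proposition~\ref{thm:criterion}(c), none of these configurations occurs outside a finite set of values of $c$. For the other values, $\PrePer(f_c,K)$ is empty or consists of one fixed point $\alpha$, together with $-\alpha$ if $d$ is even. This proves the claim.

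  Taking $K=\Q$ gives $\Sigma_d \subseteq \Sigma'$. By Northcott's theorem, the polynomials $f_c$ with $c \in \Sigma'$ have only finitely many preperiodic points of degree at most two. Discard the finitely many quadratic fields generated by one of these points or by an element of $\Sigma'$. For each remaining $K$ and each $c \in K \cap \Sigma'$, we have $c \in \Q$ and $\PrePer(f_c,K)=\PrePer(f_c,\Q)$. Hence $K$ is $d$-regular.
\end{proof}

We can now prove our main result.

\begin{theorem}
  \label{thm:main}
  Let $d \ge 3$ with $d \not\equiv 0,2 \pmod 6$. Then $\Sigma_d$ is finite, and the $d$-regular quadratic fields have density one. In particular, there is a constant $B(d)$ such that
  \begin{equation*}
    \#\PrePer(z^d+c,K) \le B(d)
  \end{equation*}
  for all $K$ in a set of quadratic fields of density one and all $c \in K$.
\end{theorem}
\begin{proof}
  Let $\varepsilon>0$. By Corollary~\ref{thm:tight} and Proposition~\ref{thm:tight4}, there is an $N_0$ such that $\mathcal{K}(N_0)$ has lower density at least $1-\varepsilon$. By Proposition~\ref{thm:regular}, the set $\Sigma_d$ is finite and the $d$-regular fields have lower density at least $1-\varepsilon$. As the set of $d$-regular fields does not depend on $\varepsilon$, it has density one. For $B(d)$ we take the maximum of $b(d)$ and the numbers $\#\PrePer(f_c,\Q)$ with $c \in \Sigma_d$.
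\end{proof}

\begin{example}
  The values $b(d)$ for $d=4$ and $d \ge 6$ are attained by infinitely many $c \in \Q$, so they cannot be lowered for any $K$. For $d \ge 6$ one takes $c=\alpha-\alpha^d$ with $\alpha \in \Q^*$. For $d=4$, the substitution
  \begin{equation*}
    X = \frac{2}{\alpha+\beta}, \qquad Y = \frac{2(\alpha-\beta)}{\alpha+\beta}
  \end{equation*}
  turns the curve $G(\alpha,\beta)=1$ into $Y^2=X^3-4$, on which $(5,11)$ has infinite order. This point gives $z^4-\frac{15561}{10000}$, with the preperiodic points $\pm\frac{13}{10}$ and $\pm\frac{9}{10}$.
\end{example}

\subsection{The remaining degrees}
If $d \equiv 0,2 \pmod 6$, then every prime $l \mid d-1$ is at least $5$. For such $l$ we have no analogue of Proposition~\ref{thm:VT}. When $d \ge 6$, this is the only step of the proof of Theorem~\ref{thm:main} that is missing. We can still treat the fields for which the whole group $V(K)$ is trivial.

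\begin{theorem}
  \label{thm:imaginary}
  Let $d \ge 6$ be even and let $l$ be a prime dividing $d-1$. Then $\Sigma_d$ is finite, and all but finitely many imaginary quadratic fields with class number prime to $l$ are $d$-regular. In particular, a single bound~\eqref{eqn:MS} holds over infinitely many quadratic fields.
\end{theorem}
\begin{proof}
  There are infinitely many imaginary quadratic fields with class number prime to $l$; see~\cite{DavenportHeilbronn71} for $l=3$ and~\cite{KohnenOno99} for $l \ge 5$. For each such field $K \ne \Q(\sqrt{-3})$, the sequence~\eqref{eqn:V} shows that $V(K)=1$. By Corollary~\ref{thm:evenbound} with $T=d$, all these fields lie in one set $\mathcal{K}(N_0)$. Now apply Proposition~\ref{thm:regular}.
\end{proof}

Table~\ref{tab:results} lists what has been proved. We have not determined the finite sets $\Sigma_d$, and the use of Faltings' theorem makes our description of the excluded fields ineffective.

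\begin{table}[h]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{c|c|c}
    $d$ & bound for $c \notin \Sigma_d$ & quadratic fields \\
    \hline
    $3, 5$ & not made explicit & density one \\
    $4$ & $4$ & density one \\
    $d \ge 7$ odd & $1$ & density one \\
    $d \ge 10$, $d \equiv 4 \pmod 6$ & $2$ & density one \\
    $d \ge 6$, $d \equiv 0,2 \pmod 6$ & $2$ & infinitely many
  \end{tabular}
  \caption{Uniform bounds for the number of preperiodic points of $z^d+c$}
  \label{tab:results}
\end{table}

\begin{thebibliography}{99}

\bibitem{Benedetto01}
R.~L. Benedetto, \emph{An elementary product identity in polynomial dynamics}, Amer. Math. Monthly \textbf{108} (2001), 860--864.

\bibitem{BhargavaShankarTsimerman13}
M.~Bhargava, A.~Shankar, and J.~Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. \textbf{193} (2013), 439--499.

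\bibitem{DavenportHeilbronn71}
H.~Davenport and H.~Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

\bibitem{DoyleKrumm23}
J.~R. Doyle and D.~Krumm, \emph{Quadratic points on dynamical modular curves}, arXiv:2301.00510.

\bibitem{DoylePoonen20}
J.~R. Doyle and B.~Poonen, \emph{Gonality of dynatomic curves and strong uniform boundedness of preperiodic points}, Compos. Math. \textbf{156} (2020), 733--743.

\bibitem{Faltings94}
G.~Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, pp.~175--182.

\bibitem{Gao16}
Y.~Gao, \emph{Preperiodic dynatomic curves for $z \mapsto z^d+c$}, Fund. Math. \textbf{233} (2016), 37--69.

\bibitem{GaoGeKuhne21}
Z.~Gao, T.~Ge, and L.~K\"uhne, \emph{The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem{HarrisSilverman91}
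J.~Harris and J.~H. Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem{KohnenOno99}
W.~Kohnen and K.~Ono, \emph{Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication}, Invent. Math. \textbf{135} (1999), 387--398.

\bibitem{Looper21}
N.~R. Looper, \emph{Dynamical uniform boundedness and the $abc$-conjecture}, Invent. Math. \textbf{225} (2021), 1--44.

\bibitem{Morton96}
P.~Morton, \emph{On certain algebraic curves related to polynomial maps}, Compositio Math. \textbf{103} (1996), 319--350.

\bibitem{MortonSilverman94}
P.~Morton and J.~H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no.~2, 97--110.

\bibitem{Northcott50}
D.~G. Northcott, \emph{Periodic points on an algebraic variety}, Ann. of Math. (2) \textbf{51} (1950), 167--177.

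\bibitem{Pezda94}
T.~Pezda, \emph{Polynomial cycles in certain local domains}, Acta Arith. \textbf{66} (1994), 11--22.

\bibitem{RajagopalZhang25}
I.~Rajagopal and R.~Zhang, \emph{Uniform bounds on periodic points of polynomials with good reduction}, arXiv:2510.26119.

\bibitem{Stichtenoth93}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, Springer-Verlag, Berlin, 1993.

\bibitem{Zhang26}
R.~Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.

\end{thebibliography}

\end{document}
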